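\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal order bound for finite $A\mathcal{V}$-modules}
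\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth variety of dimension $d$, a compatible action of vector fields on a vector bundle of rank $r$ is given by a differential operator. We determine its largest possible order for all $d$ and $r$. If $d\geq 2$, order $n$ forces $r\geq\binom{n+d-1}{d}$, and equality holds for jets of volume forms. This replaces the known bounds $r^2$ and $r+1$ by an exact one, of size about $(d!\,r)^{1/d}$. On every curve, we show that the bound $r+1$ is attained for each $r\geq2$.
\end{abstract}

\maketitle

\section*{Introduction}

The Lie algebra $\cV$ of vector fields on a smooth affine variety $X$ usually has no Cartan subalgebra \cite{BF18}, so its representations are not directly accessible to weight theory. The representations that arise in geometry, however, also carry an action of the coordinate ring $A$, tied to that of $\cV$ by the Leibniz rule. These are the $A\cV$-modules of Billig, Futorny and Nilsson \cite{BFN19}. Their local structure is governed by the Lie algebra $\cL$ of vector fields on affine space that vanish at the origin \cite{BIN20,BI23,BB24}, and for $\cL$ weights are available.

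Let $d=\dim X$, and let $M$ be an $A\cV$-module that is finitely generated over $A$, of rank $r$. Bouaziz and Rocha \cite{BR22} proved that the representation $\cV\to\End_\bk(M)$ is a differential operator of order at most $r^2$. For holomorphic bundles, Bouaziz \cite[Theorem 3.2]{Bou22} obtained the bound $r+1$, and the bound $1$ when $r=1$. He gave an example of order $3$ with $d=1$ and $r=2$, and left open whether $r+1$ is optimal for other values of $d$ and $r$. There is an older parallel theory of natural bundles over real manifolds, whose $r$-dimensional fibres need not be vector spaces. These have finite order by Palais and Terng \cite{PT77}, order at most $2r+1$ by Epstein and Thurston \cite{ET79}, and, for $d\geq 2$, order at most $\max\{r/(d-1),\,r/d+1\}$ by Zajtz \cite{Zaj87}; see \cite[\S22]{KMS93}. Janssens \cite{Jan09} treats principal bundles with a lift of vector fields. For fixed $d$, all of these bounds grow at least linearly in the dimension of the fibre.

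The purpose of this paper is to find the exact bound. Put $N(1,1)=1$, $N(1,r)=r+1$ for $r\geq 2$, and
\[
N(d,r)=\max\left\{n\geq 1 \;\middle|\; \binom{n+d-1}{d}\leq r\right\}\qquad\text{for } d\geq 2 .
\]
We prove that on every $X$ the orders that occur in rank $r$ are precisely $0,1,\dots,N(d,r)$; see Theorem \ref{theorem:main}, and Theorem \ref{theorem:global} for varieties that need not be affine. In particular, the order is at most $(d!\,r)^{1/d}$ when $d\geq2$, and the bound $r+1$ is optimal only for curves.

As in \cite{Bou22}, the question reduces to one about the action of $\cL$ on a fibre, and iterated brackets with $x_i^2\partial_i$ produce a string of weights. One string gives a linear bound. Our main contribution is Theorem \ref{theorem:weights}: if $d\geq 2$ and the component of degree $m$ of $\cL$ acts nontrivially on a finite-dimensional module, then the module has at least $\binom{m+d}{d}$ distinct weights. We prove it by induction on $d$, cutting the module into eigenspaces of $x_2\partial_2$ and using the fields $x_2^j\partial_1$ to show that enough of these eigenspaces are large.

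The paper is arranged as follows. Section \ref{section:prelim} expresses the order in terms of fibres. Section \ref{section:algebra} introduces an extension $\cG$ of $\cL$, which the induction requires, and records some bracket identities. In Section \ref{section:weights} we count the weights of $\cG$-modules. Section \ref{section:jets} constructs modules of maximal order, and Section \ref{section:global} contains the main theorem and its geometric form.

\section{Preliminaries}\label{section:prelim}

We work over an algebraically closed field $\bk$ of characteristic $0$, and $\N=\{0,1,2,\dots\}$. Fix a smooth irreducible affine variety $X$ of dimension $d\geq1$, with $A=\bk[X]$ and $\cV=\Der(A)$. An \emph{$A\cV$-module} is an $A$-module $M$ with a representation $\rho:\cV\to\End_\bk(M)$ such that $\rho(\eta)(fv)=\eta(f)v+f\rho(\eta)v$ for $\eta\in\cV$, $f\in A$, $v\in M$. It is \emph{finite} if it is finitely generated over $A$. A finite $A\cV$-module is projective over $A$ \cite[Proposition 1.2]{BR22}. This is the only result of \cite{BR22} that we use.

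\begin{definition}
The map $\rho$ is a differential operator of order at most $n$ if the operator
\[
\Omega((f_0,\dots,f_n),\eta)=\sum_{H\subset\{0,\dots,n\}}(-1)^{|H|}\Big(\prod_{i\notin H}f_i\Big)\,\rho\Big(\Big(\prod_{i\in H}f_i\Big)\eta\Big)
\]
vanishes for all $f_0,\dots,f_n\in A$ and $\eta\in\cV$; see \cite[Proposition 16.8.8]{Gro67}. The least such $n\in\N$ is the \emph{order} of $M$, written $\ord(M)$.
\end{definition}

Thus the modules of order $0$ are the $D$-modules. Let $\fm_p$ be the ideal of a point $p\in X$. The Lie algebra $\fm_p\cV$ preserves $\fm_pM$, so it acts on the fibre $M(p)=M/\fm_pM$.

\begin{lemma}\label{lemma:fibre}
A finite $A\cV$-module $M$ has order at most $n$ if and only if $\fm_p^{n+1}\cV$ annihilates $M(p)$ for every $p\in X$.
\end{lemma}
\begin{proof}
For $v\in M$ we have
\[
\Omega((f_0,\dots,f_n),\eta)\,v\equiv\rho\Big(\prod_{i=0}^n(f_i(p)-f_i)\,\eta\Big)v \pmod{\fm_pM}.
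\]
The vector fields on the right span $\fm_p^{n+1}\cV$, and $\bigcap_p\fm_pM=0$ because $M$ is projective.
\end{proof}

The next proof uses the kind of bracket manipulation that appears in proofs of the simplicity of $\cV$ \cite{Jor86,BF18}.

\begin{lemma}\label{lemma:finite}
A finite-dimensional $\fm_p\cV$-module is annihilated by $\fm_p^N\cV$ for some $N$.
\end{lemma}
\begin{proof}
Let $K\subset\fm_p\cV$ be the kernel of the representation, and choose $0\neq\xi\in K$. For $f,g\in A$ we have $\xi(f)\xi=[\xi,f\xi]\in K$, and therefore
\[
2g\,\xi^2(f)\,\xi=\xi(g\xi(f))\,\xi-[\xi(f)\xi,g\xi]\in K .
\]
If $\xi(h)\neq0$, then $\xi^2(f)\neq 0$ for $f=h$ or $f=h^2$. Hence $A\mu\subset K$ for some $\mu\neq0$. For $\tau\in\fm_p\cV$ it follows that
\[
\mu(g)\tau=[\mu,g\tau]-[g\mu,\tau]-\tau(g)\mu\in K.
\]
So the ideal $J=\{f\in A\mid f\cV\subset K\}$ contains $\mu(g)\fm_p$ for all $g$, and is nonzero. It is stable under $\fm_p\cV$, since $\tau(f)\eta=[\tau,f\eta]-f[\tau,\eta]$. At a point $q\neq p$ the fields in $\fm_p\cV$ span the tangent space, so one of them lowers the order of vanishing of any given nonzero function in $\fm_q$. Thus $J\not\subset\fm_q$, and $J$ contains a power of $\fm_p$.
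\end{proof}

Let $P_m$ be the space of forms of degree $m$ in $x_1,\dots,x_d$, and put
\[
\cL=\bigoplus_{m\geq0}\cL_m,\qquad \cL_m=\bigoplus_{i=1}^dP_{m+1}\partial_i .
\]
Local parameters at $p$ identify $\fm_p\cV/\fm_p^{N+1}\cV$ with $\cL/\bigoplus_{m\geq N}\cL_m$, compatibly for all $N$. By Lemma \ref{lemma:finite}, the fibre $M(p)$ of a finite $A\cV$-module is then an $\cL$-module, and
\begin{equation}\label{equation:dictionary}
\fm_p^{n+1}\cV\cdot M(p)=0\quad\Longleftrightarrow\quad \cL_m\cdot M(p)=0\ \text{ for all } m\geq n .
\end{equation}

We finish with a count of weights for $\gl_e$. Write
\[
B_e(n)=\binom{n+e}{e},\qquad\text{so that}\qquad B_e(n)=\sum_{i=0}^nB_{e-1}(i).
\]
Weights are written in the standard basis $\eps_1,\dots,\eps_e$, and $|\nu|=\sum_i\nu_i$ is the \emph{degree} of $\nu$. Recall that the set of weights of a finite-dimensional $\gl_e$-module is stable under permutations of the coordinates. If it contains $\nu$, it also contains $\nu-u(\eps_i-\eps_j)$ for all integers $0\leq u\leq\nu_i-\nu_j$.

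\begin{lemma}\label{lemma:width}
Let $e\geq2$ and $s\in\N$. If a finite-dimensional $\gl_e$-module has a weight $\nu\in\Z^e$ with $\nu_1-\nu_e\geq s$, then it has at least $B_{e-1}(s)$ distinct weights of degree $|\nu|$.
\end{lemma}
\begin{proof}
This is clear for $e=2$. Let $e\geq3$. We may assume that $\nu_1\geq\dots\geq\nu_e$. Choose distinct integers $c_0,\dots,c_s\in[\nu_e,\nu_1]$ with $|c_u-\nu_2|\leq u$. According to the sign of $c_u-\nu_2$, one of
\[
\nu-(c_u-\nu_2)(\eps_1-\eps_2),\qquad \nu-(\nu_2-c_u)(\eps_2-\eps_e)
\]
is a weight $\mu$ with $\mu_2=c_u$ and $\mu_1-\mu_e\geq s-u$. By induction, applied to the copy of $\gl_{e-1}$ that omits the index $2$, at least $B_{e-2}(s-u)$ weights of degree $|\nu|$ have second coordinate $c_u$. Now sum over $u$.
\end{proof}

\section{The Lie algebra $\cG$}\label{section:algebra}

In this section and the next, $d\geq2$.

\begin{definition}
Let $\cG=\cG^{(d)}=\cL\ltimes\bigoplus_{m\geq1}P_m$ be the Lie algebra of differential operators of order at most one whose coefficients are polynomials vanishing at the origin. It is graded by $\cG_0=\cL_0$ and $\cG_m=\cL_m\oplus P_m$ for $m\geq1$.
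\end{definition}

Since $\cL$ is a quotient of $\cG$, every $\cL$-module is a $\cG$-module. We identify $\cG_0$ with $\gl_d$ through $E_{ij}=x_i\partial_j$. Put $D_i=x_i\partial_i$ and $E=D_1+\dots+D_d$, and also $D_0=1$ and $\eps_0=0$. The operators
\[
x^\alpha D_l,\qquad 0\leq l\leq d,\quad \alpha+\eps_l\in\N^d\setminus\{0\},
\]
form a basis of $\cG$. Those with a given $\alpha\in\Z^d$ span the weight space $\cG(\alpha)\subset\cG_{|\alpha|}$. For $D,D'$ in the span of $D_0,\dots,D_d$ we have
\begin{equation}\label{equation:bracket}
[x^\beta D,x^\gamma D']=x^{\beta+\gamma}\big(\gamma(D)D'-\beta(D')D\big),
\end{equation}
where $\beta(D_i)=\beta_i$ for $i\geq1$ and $\beta(D_0)=0$. In particular, for $m\geq 1$ and $l\neq i$,
\begin{equation}\label{equation:strings}
\begin{aligned}
(\ad x_i^2\partial_i)^{m-1}(x_iD_l)&=(m-1)!\,x_i^mD_l &&(l\geq0),\\
(\ad x_i^2\partial_i)^{m}(x_i\partial_l)&=m!\,x_i^{m+1}\partial_l &&(l\geq1).
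\end{aligned}
\end{equation}

\begin{lemma}\label{lemma:peel}
If $i\neq k$ and $1\leq j\leq\alpha_i$, then $\cG(\alpha)=[x_i^j\partial_k,\,\cG(\alpha-j\eps_i+\eps_k)]$.
\end{lemma}
\begin{proof}
Let $x^\alpha D_l$ be a basis element, and put $\gamma=\alpha-j\eps_i+\eps_k$. Then $x^\gamma D_l\in\cG$, and \eqref{equation:bracket} gives
\[
[x_i^j\partial_k,x^\gamma D_l]=(\alpha_k+\delta_{kl}+1)\,x^\alpha D_l-j\delta_{il}\,x^\alpha D_k .
\]
The first coefficient is positive, so we obtain all basis elements with $l\neq i$. If $l=i$, then $\alpha\in\N^d$, so $x^\alpha D_k$ is one of the elements already obtained.
\end{proof}

\begin{lemma}\label{lemma:split}
If $\beta,\gamma\in\N^d\setminus\{0\}$ are distinct, then $[\cG(\beta),\cG(\gamma)]=\cG(\beta+\gamma)$.
\end{lemma}
\begin{proof}
Choose $D$ with $\gamma(D)\neq0$ and $\gamma(D)\neq\beta(D)$. Taking $D'=D$ in \eqref{equation:bracket} produces $x^{\beta+\gamma}D$. An arbitrary $D'$ then produces $x^{\beta+\gamma}D'$.
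\end{proof}

For $m\geq1$, let $\cS_m\subset\cL_m$ be the space of divergence-free fields. We have the standard decomposition into irreducible $\gl_d$-modules
\begin{equation}\label{equation:decomposition}
\cG_m=\cS_m\oplus P_mE\oplus P_m .
\end{equation}
The summands have highest weight vectors $x_1^{m+1}\partial_d$, $x_1^mE$, $x_1^m$, and lowest weight vectors $x_d^{m+1}\partial_1$, $x_d^mE$, $x_d^m$. Comparing divergences, we see that
\begin{equation}\label{equation:divergence}
x_i^mE\equiv(m+d)\,x_i^mD_l\pmod{\cS_m}\qquad(1\leq l\leq d,\ l\neq i).
\end{equation}

\section{Weights of finite-dimensional $\cG$-modules}\label{section:weights}

Fix $m\geq1$ and a finite-dimensional $\cG$-module $W$ with $\cG_mW\neq0$. Its \emph{weights} are the joint eigenvalues of $D_1,\dots,D_d$. We will show, by induction on $d$, that there are at least $B_d(m)$ of them.

We first normalize $W$. Let $\chi$ be the character of $\cG$ that is the trace on $\gl_d$ and vanishes in positive degrees, and let $\mathsf{n}$ be the nilpotent part of the action of $E$. Since $\cG$ is spanned by eigenvectors of $\ad E$, the operator $\mathsf n$ commutes with $\cG$. Subtracting $\chi(\xi)\mathsf{n}/d$ from the action of each $\xi$ gives a representation with the same weights and the same action of $\cG_m$, on which $\gl_d$ acts semisimply. The cosets of weights modulo $\Z^d$ split it into submodules. We keep one on which $\cG_m$ acts nontrivially, and twist it by a multiple of $\chi$. \emph{We may thus assume that $W$ is a semisimple $\gl_d$-module with weights in $\Z^d$.}

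Choose irreducible $\gl_d$-submodules $U,U'\subset W$ and an equivariant projection $\pr:W\to U'$ such that the map
\[
T:\cG_m\otimes U\to U',\qquad T(\xi\otimes u)=\pr(\xi u),
\]
is nonzero. If $T(\cS_m\otimes U)\neq0$, put $\sigma=1$ and $Z=\cS_m$. Otherwise put $\sigma=0$, and let $Z$ be one of the other two summands in \eqref{equation:decomposition} with $T(Z\otimes U)\neq0$. Define
\[
(z^+,z^-)=\begin{cases}
(x_1^{m+1}\partial_d,\ x_d^{m+1}\partial_1)&\text{if } Z=\cS_m,\\
(x_1^mD_d,\ x_d^mD_1)&\text{if } Z=P_mE,\\
(x_1^mD_0,\ x_d^mD_0)&\text{if } Z=P_m.
\end{cases}
\]
Let $\lambda,\lambda'$ be the highest weights of $U,U'$, and put $\alpha=\lambda'-\lambda$, so that $|\alpha|=m$. Let $w\in U$ be a highest weight vector. Let $\phi\in W^*$ be $\pr$ followed by the coefficient of a highest weight vector of $U'$. Then
\begin{equation}\label{equation:extremal}
E_{ij}w=0\quad\text{and}\quad\phi\circ E_{ji}=0\qquad\text{for } i<j .
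\end{equation}

\begin{lemma}\label{lemma:nonzero}
There is $\xi\in Z\cap\cG(\alpha)$ with $\phi(\xi w)\neq0$. Moreover, $\phi(z^+U)\neq0$ and $z^-w\neq0$.
\end{lemma}
\begin{proof}
Let $\mathfrak n^-$ be the span of the $E_{ji}$ with $i<j$. As $T(Z\otimes U)=U'$, the functional $\phi\circ T$ is nonzero on $Z\otimes U$, and it vanishes on $\mathfrak n^-(Z\otimes U)$. Modulo this subspace, $Z\otimes U$ is spanned by $Z\otimes w$. It is also spanned by $z\otimes U$, where $z$ is a highest weight vector of $Z$. Finally, the tensor product of a lowest weight vector of $Z$ with $w$ generates the module $Z\otimes U$, so $T$ does not kill it. When $Z=P_mE$, we have $T(\cS_m\otimes U)=0$, and \eqref{equation:divergence} allows us to replace the extreme vectors of $Z$ by $z^\pm$.
\end{proof}

\begin{lemma}\label{lemma:string}
For each $0\leq i\leq m$ there are $\tau,\tau'\in\{0,\sigma\}$ such that
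\[
\lambda+i\eps_d-\tau(\eps_1-\eps_d)\qquad\text{and}\qquad\lambda'-i\eps_1-\tau'(\eps_1-\eps_d)
\]
are weights of $W$.
\end{lemma}
\begin{proof}
By \eqref{equation:strings}, $z^-$ acts as a linear combination of products, each consisting of $m$ operators of weight $\eps_d$ and $\sigma$ operators of weight $\eps_d-\eps_1$. One of these products does not kill $w$. Applying its factors one at a time gives the first family of weights. Similarly, $z^+$ is a combination of products of $m$ operators of weight $\eps_1$ and $\sigma$ operators of weight $\eps_1-\eps_d$. One of them has nonzero composition with $\phi$. Reading its factors from the left gives the second family.
\end{proof}

\subsection{Two variables}

\begin{proposition}\label{proposition:plane}
If $d=2$, then $W$ has at least $B_2(m)$ distinct weights.
\end{proposition}
\begin{proof}
Call $h(\nu)=\nu_1-\nu_2$ the \emph{height} of $\nu$, and put $s=h(\lambda)$ and $s'=h(\lambda')$. For $0\leq i\leq m$, let $\kappa_i$ be the maximum of $|h(\nu)|$ over the weights of $W$ of degree $|\lambda|+i$. Such weights exist by Lemma \ref{lemma:string}, which also gives
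\begin{equation}\label{equation:kappa}
\kappa_i\geq|s-i|-2\sigma,\qquad \kappa_{m-i}\geq|s'-i|-2\sigma\qquad(0\leq i\leq m).
\end{equation}
Modulo $2$ we have $\kappa_i\equiv s+i$ and $\kappa_i+\kappa_{m-i}\equiv s+s'\equiv m$. Clearly $\kappa_0+\kappa_m\geq s+s'$. Since $W$ has at least $\sum_i(\kappa_i+1)$ weights, it is enough to prove that
\begin{equation}\label{equation:goal}
\sum_{i=0}^m(\kappa_i+\kappa_{m-i})\geq m(m+1).
\end{equation}
By Lemma \ref{lemma:nonzero}, there is a weight vector $v\in U$ with $\phi(z^+v)\neq0$. Its height is $s'-m-2\sigma$, and this is at least $-s$. Hence $s+s'\geq m+2\sigma$.

\smallskip
\emph{Case 1: $s+s'=m$.} Here $\sigma=0$, the weight of $z^+$ is $(m,0)$, and $v$ is a lowest weight vector of $U$. We show that every term of \eqref{equation:goal} is at least $m$. Suppose that $\kappa_i+\kappa_{m-i}\leq m-2$, so that $0<i<m$. Put
\[
t=\tfrac12(s+i-\kappa_i),\qquad t'=i+1-t .
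\]
The inequalities $|s-i|\leq\kappa_i\leq m-2-|s'-i|$ give $1+\max(0,i-s')\leq t\leq\min(s,i)$. Therefore $1\leq t\leq s$ and $1\leq t'\leq s'$.

Let $z=(\ad E_{21})^{i+1}z^+$ and $u=E_{12}^tv$. The operator $E_{21}^{t+1}$ kills $u$, and $\phi\circ E_{12}^{t'}E_{21}^{t'+1}=0$. So only one term survives when we expand $z$, and
\[
\phi(E_{12}^{t'}zu)=\pm\binom{i+1}{t}\,\phi\big(E_{12}^{t'}E_{21}^{t'}\,z^+\,E_{21}^tE_{12}^tv\big).
\]
As $t\leq s$ and $t'\leq s'$, this is a nonzero multiple of $\phi(z^+v)$. Thus $zu\neq0$.

On the other hand, $z$ has weight $(m-i-1,i+1)$. By Lemma \ref{lemma:peel}, $z=[x_2^{i+1}\partial_1,y]$ with $y$ of weight $(m-i,0)$. The vector $(x_2^{i+1}\partial_1)u$ has degree $|\lambda|+i$ and height $-s+2t-i-2=-\kappa_i-2$, so it is zero. The vector $yu$ has degree $|\lambda|+m-i$ and height $-s+2t+m-i=m-\kappa_i>\kappa_{m-i}$, so it is zero too. Hence $zu=0$, a contradiction.

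\smallskip
\emph{Case 2: $s+s'\geq m+2$.} Suppose that $\kappa_i+\kappa_{m-i}\leq s+s'-4$, so that again $0<i<m$. Define $\beta,\gamma\in\Z^2$ by
\[
|\beta|=i,\quad h(\beta)=\kappa_i+2-s,\qquad |\gamma|=m-i,\quad h(\gamma)=s'-\kappa_i-2 .
\]
Then $\beta+\gamma=\alpha$. By \eqref{equation:kappa}, used for both $i$ and $m-i$,
\[
-i\leq h(\beta)\leq s'-2-\kappa_{m-i}\leq i,\qquad -(m-i)\leq\kappa_{m-i}+2-s\leq h(\gamma)\leq m-i .
\]
So $\beta,\gamma\in\N^2\setminus\{0\}$. Since $h(\lambda+\beta)=\kappa_i+2$ and $h(\lambda+\gamma)\geq\kappa_{m-i}+2$, both $\cG(\beta)$ and $\cG(\gamma)$ kill $w$. But $\cG(\alpha)w\neq0$ by Lemma \ref{lemma:nonzero}, so Lemma \ref{lemma:split} forces $\beta=\gamma$. This means that $i=m/2$ and $2\kappa_i=s+s'-4$.

Consequently every term of \eqref{equation:goal} is at least $s+s'-2\geq m$, except possibly the term $i=m/2$, which is at least $m-2$. The terms $i=0$ and $i=m$ are at least $m+2$, so \eqref{equation:goal} holds.
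\end{proof}

\subsection{Three or more variables}

Now let $d\geq3$, and assume that Theorem \ref{theorem:weights} below holds for $d-1$ variables. For $c\in\Z$, the \emph{row} $W^c$ is the eigenspace of $D_2$ with eigenvalue $c$. It is a module over the centralizer $\cG'$ of $D_2$ in $\cG$. For $n\in\N$, we say that a row is \emph{$n$-large} if it has at least $B_{d-1}(n)$ distinct weights. An $n$-large row is $n'$-large for all $n'\leq n$.

\begin{lemma}\label{lemma:large}
If $\cG'_nW^c\neq0$, then $W^c$ is $n$-large.
\end{lemma}
\begin{proof}
For $n=0$ this only says that $W^c\neq0$. The algebra $\cG'$ is spanned by the basis elements $x^\beta D_l$ with $\beta_2=0$. Those with $l\neq2$ span a copy of $\cG^{(d-1)}$. Those with $l\neq0$, other than $D_2$ itself, span a second copy, in which $fD_2$ plays the role of the function $f$. The two copies have the same part of degree $0$, and for $n\geq1$ their parts of degree $n$ together span $\cG'_n$. Apply the induction hypothesis to a copy whose part of degree $n$ acts nontrivially on $W^c$.
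\end{proof}

The next lemma rests on the fact that the index $2$ is neither the first nor the last.

\begin{lemma}\label{lemma:rows}
There are $a,b\in\N$ with $\alpha_2=m+\sigma-a-b\geq-1$ such that the following hold for all integers $t,t'\geq1$.
\begin{enumerate}
\item Every row $W^c$ with $\lambda_2\leq c\leq\lambda'_2$ is $m$-large.
\item If $t\leq a$, $t'\leq b$ and $j=\alpha_2+t+t'$, then $1\leq j\leq m+1$, and at least one of $W^{\lambda_2-t}$ and $W^{\lambda_2'+t'}$ is $(m+1-j)$-large.
\item If $t'\leq b-\sigma$, then $W^{\lambda'_2+t'}$ is $(b-\sigma-t')$-large. If $t\leq a-\sigma$, then $W^{\lambda_2-t}$ is $(a-\sigma-t)$-large.
\end{enumerate}
\end{lemma}
\begin{proof}
The largest eigenvalue of $\ad D_2$ on $Z$ is $m+\sigma$. Since $Z$ is irreducible, it is generated from the corresponding eigenspace by the commuting operators $\ad E_{i2}$, $i\neq2$, each of which lowers the eigenvalue by one. By Lemma \ref{lemma:nonzero}, we therefore have $\phi(\xi w)\neq0$ for some
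\[
\xi=(\ad E_{12})^b(\ad E_{i_12})\cdots(\ad E_{i_a2})\,z,\qquad i_1,\dots,i_a\geq3,
\]
where $z\in Z$ and $[D_2,z]=(m+\sigma)z$. This defines $a$ and $b$. The eigenvalue $m+\sigma-a-b$ of $\ad D_2$ on $\xi$ must equal $\alpha_2$, and it is at least $-1$ because $\xi\neq 0$.

Let $0\leq t\leq a$ and $0\leq t'\leq b$, and write $\xi=(\ad E_{12})^{t'}(\ad E_{i_12})\cdots(\ad E_{i_t2})z'$. Then $z'\in\cG_m$ has eigenvalue $\alpha_2+t+t'$ for $\ad D_2$. The operators $E_{i2}$ commute, and by \eqref{equation:extremal} we have $E_{12}w=0$ and $\phi\circ E_{i2}=0$ for $i\geq3$. Expanding the brackets thus leaves a single term:
\begin{equation}\label{equation:edge}
0\neq\phi(\xi w)=(-1)^t\,\phi\big(E_{12}^{t'}\,z'\,E_{i_12}\cdots E_{i_t2}\,w\big).
\end{equation}
Taking $t=a$ and $t'=b$, we see that $U$ has a weight with second coordinate $\lambda_2-a$, and that $U'$ has one with second coordinate $\lambda'_2+b$. Hence
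\begin{equation}\label{equation:spread}
\lambda_d\leq\lambda_2-a,\qquad\lambda'_1\geq\lambda'_2+b .
\end{equation}

(1) Put $k=c-\lambda_2$ and $k'=\lambda'_2-c$, so that $k+k'=\alpha_2$. By Lemma \ref{lemma:peel}, applied $\alpha_2$ times with $j=1$, every element of $\cG(\alpha)$ has the form $(\ad E_{2d})^{k'}(\ad E_{21})^{k}y$ with $y\in\cG'_m$. The operators $E_{2d}$ and $E_{21}$ commute, $E_{2d}w=0$, and $\phi\circ E_{21}=0$. As in \eqref{equation:edge}, we obtain $\phi(E_{2d}^{k'}\,y\,E_{21}^kw)\neq0$ for some $y\in\cG'_m$. Since $E_{21}^kw\in W^c$, Lemma \ref{lemma:large} applies.

(2) We have $1\leq j\leq\alpha_2+a+b\leq m+1$. By \eqref{equation:edge}, the map $z':W^{\lambda_2-t}\to W^{\lambda'_2+t'}$ is nonzero. Lemma \ref{lemma:peel}, applied to the weight components of $z'$, gives
\[
z'=[x_2^j\partial_1,y]\qquad\text{with } y\in\cG'_{m+1-j}.
\]
So $y$ cannot vanish on both rows, and Lemma \ref{lemma:large} applies to one of them.

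(3) Put $c=\lambda'_2+t'$ and $n=b-\sigma-t'$. Note that $n\leq m$, because $b\leq m+\sigma+1$. Let $0\leq i\leq n$. By Lemma \ref{lemma:string} and \eqref{equation:spread}, there is a weight $\nu$ of degree $|\lambda'|-i$ with
\[
\nu_1\geq\lambda'_1-i-\sigma\geq c+n-i,\qquad \nu_2,\nu_d\leq\lambda'_2+1\leq c .
\]
Exchanging $\nu_2$ and $\nu_d$ if necessary, we may assume that $\nu_2\geq\nu_d$. Then $\mu=\nu-(c-\nu_2)(\eps_1-\eps_2)$ is a weight with $\mu_2=c$ and $\mu_1-\mu_d\geq\nu_1-c\geq n-i$. By Lemma \ref{lemma:width} for $\gl_{d-1}$, the row $W^c$ has at least $B_{d-2}(n-i)$ weights of degree $|\lambda'|-i$. Summing over $i$ shows that $W^c$ is $n$-large.

For the second assertion, put $c=\lambda_2-t$ and $n=a-\sigma-t\leq m$. For $0\leq i\leq n$, Lemma \ref{lemma:string} and \eqref{equation:spread} give a weight $\nu$ of degree $|\lambda|+i$ with $\nu_d\leq c-(n-i)$ and $\nu_1,\nu_2\geq\lambda_2-1\geq c$. We may assume that $\nu_1\geq\nu_2$. Then $\mu=\nu-(\nu_2-c)(\eps_2-\eps_d)$ is a weight with $\mu_2=c$ and $\mu_1-\mu_d\geq n-i$, and we conclude as before.
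\end{proof}

\begin{theorem}\label{theorem:weights}
Let $d\geq2$ and $m\geq1$. A finite-dimensional $\cG$-module $W$ with $\cG_mW\neq0$ has at least $\binom{m+d}{d}$ distinct weights. In particular, a finite-dimensional $\cL$-module on which $\cL_m$ acts nontrivially has dimension at least $\binom{m+d}{d}$.
\end{theorem}
\begin{proof}
The case $d=2$ is Proposition \ref{proposition:plane}, so let $d\geq3$ and argue by induction. We claim that for each $0\leq n\leq m$ at least $m-n+1$ rows are $n$-large.

Let $t,t'\geq1$ be minimal such that $W^{\lambda_2-t}$ and $W^{\lambda'_2+t'}$ are not $n$-large, and put $j=\alpha_2+t+t'$. There are $j-1$ rows strictly between these two. All of them are $n$-large, by minimality and Lemma \ref{lemma:rows}(1). It remains to check that $j-1>m-n$.
\begin{itemize}
\item If $t\leq a$ and $t'\leq b$, then Lemma \ref{lemma:rows}(2) forces $m+1-j<n$, as required.
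\item Suppose that $t>a$. We have $b-\sigma-t'<n$, either because the left side is negative or by Lemma \ref{lemma:rows}(3). Hence $j-1\geq\alpha_2+a+t'=m-(b-\sigma-t')>m-n$.
\item Suppose that $t'>b$. In the same way $a-\sigma-t<n$, and $j-1\geq\alpha_2+b+t=m-(a-\sigma-t)>m-n$.
\end{itemize}
This proves the claim. We can now choose successively distinct integers $c_m,c_{m-1},\dots,c_0$ such that $W^{c_n}$ is $n$-large. These rows have at least $\sum_{n=0}^mB_{d-1}(n)=B_d(m)$ weights in all.
\end{proof}

\section{$A\cV$-modules of maximal order}\label{section:jets}

We return to a variety $X$ of any dimension $d\geq1$. Let $I\subset A\otimes A$ be the ideal of the diagonal. A vector field $\eta$ acts on $A\otimes A$ by the derivation $\eta\otimes1+1\otimes\eta$, which preserves $I$. In both constructions below, $A$ acts through the first factor. A general construction of jet $A\cV$-modules is given in \cite{BB24}.

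Let $\omega=\Omega^d_A$, on which $\cV$ acts by Lie derivatives. With the diagonal action of $\cV$, the module of $(n-1)$-jets
\[
J_n=(A\otimes\omega)/I^n(A\otimes\omega)
\]
is an $A\cV$-module.

\begin{lemma}\label{lemma:jets}
For $n\geq1$, the $A\cV$-module $J_n$ is finite of rank $\binom{n+d-1}{d}$ and has order $n$.
\end{lemma}
\begin{proof}
It is filtered with quotients $\operatorname{Sym}^j\Omega^1_A\otimes_A\omega$ for $0\leq j<n$, which gives finiteness and the rank. Its fibre at $p$ is $\omega/\fm_p^n\omega$, with $\fm_p\cV$ acting by Lie derivatives. The fields in $\fm_p^{n+1}\cV$ map $\omega$ into $\fm_p^n\omega$. In local parameters, $x_1^n\partial_1$ sends $dx_1\wedge\dots\wedge dx_d$ to $nx_1^{n-1}dx_1\wedge\dots\wedge dx_d$, which is nonzero in the fibre. Now use Lemma \ref{lemma:fibre}.
\end{proof}

If $d=1$, the ideal $I$ is invertible, and $\cV$ also preserves the fractional ideal $I^{-1}$. We may then form the $A\cV$-module
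\[
K_r=I^{-1}/(A\otimes1+I^r).
\]

\begin{lemma}\label{lemma:curve}
For $d=1$ and $r\geq2$, the $A\cV$-module $K_r$ is finite of rank $r$ and has order at least $r+1$.
\end{lemma}
\begin{proof}
Since $A\otimes A=(A\otimes1)\oplus I$, the module $K_r$ is filtered with quotients the $r$ invertible $A$-modules $I^j/I^{j+1}$ for $j=-1,1,2,\dots,r-1$. Restriction of rational functions to $\{p\}\times X$ maps $I^j$ onto $\fm_p^j$ and $A\otimes1$ onto $\bk$, and it commutes with $\fm_p\cV$. It therefore induces a surjection of $\fm_p\cV$-modules
\[
K_r(p)\longrightarrow\fm_p^{-1}/(\bk+\fm_p^r).
\]
For a local parameter $x$, the field $x^{r+1}\partial_x$ sends $x^{-1}$ to $-x^{r-1}$. This is nonzero in the quotient because $r\geq2$. Now use Lemma \ref{lemma:fibre}.
\end{proof}

\section{The order bound and its global form}\label{section:global}

Recall the number $N(d,r)\geq1$ defined in the Introduction.

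\begin{theorem}\label{theorem:main}
Let $X$ be a smooth irreducible affine variety of dimension $d\geq1$, and let $r\geq1$. For every finite $A\cV$-module $M$ of rank $r$, the representation $\rho:\cV\to\End_\bk(M)$ is a differential operator of order at most $N(d,r)$. Conversely, each of $0,1,\dots,N(d,r)$ is the order of some finite $A\cV$-module of rank $r$.
\end{theorem}
\begin{proof}
Let $n\geq2$, and suppose that $\rho$ is not a differential operator of order at most $n-1$. We must show that $n\leq N(d,r)$. By Lemma \ref{lemma:fibre} and \eqref{equation:dictionary}, there are $p\in X$ and $m\geq n-1$ such that $\cL_m$ acts nontrivially on the $r$-dimensional space $M(p)$.

If $d\geq2$, Theorem \ref{theorem:weights} gives
\[
r\geq\binom{m+d}{d}\geq\binom{n+d-1}{d},
\]
as required.

If $d=1$, we recover the bound of \cite{Bou22} as follows. The space $\cL_j$ is spanned by $e_j=x^{j+1}\partial_x$, which raises the generalized eigenvalues of $e_0$ by $j$. Since $e_m$ acts nontrivially, $r\geq2$. If $m\geq2$, then $e_m$ is a multiple of $(\ad e_1)^{m-2}e_2$, so some product of $m-1$ factors, each equal to $e_1$ or $e_2$, acts nontrivially. Then $e_0$ has at least $m$ distinct eigenvalues. In either case $n\leq m+1\leq r+1$.

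For the converse, the module $A^{\oplus r}$ has order $0$. If $n\geq 1$ and $\binom{n+d-1}{d}\leq r$, then by Lemma \ref{lemma:jets} the direct sum of $J_n$ with a suitable number of copies of $A$ has rank $r$ and order $n$. The only remaining case is $d=1$, $r\geq2$ and $n=r+1$. It is realized by $K_r$, by Lemma \ref{lemma:curve} and the bound just proved.
\end{proof}

\begin{corollary}
Let $d\geq2$, and let $M$ be a finite $A\cV$-module of rank $r$. Then $\ord(M)\leq(d!\,r)^{1/d}$. If $r\leq d$, then $\ord(M)\leq1$.
\end{corollary}
\begin{proof}
We have $\binom{n+d-1}{d}\geq n^d/d!$ and $\binom{d+1}{d}=d+1$.
\end{proof}

\begin{example}
On a surface, the orders $1,2,3,4$ first occur in ranks $1,3,6,10$. On a threefold they first occur in ranks $1,4,10,20$.
\end{example}

\begin{example}
Smoothness cannot be omitted. For the cusp $A=\bk[t^2,t^3]$ we have $\cV=t\bk[t]\partial_t$, and $\rho(f\partial_t)=f\partial_t+f'(0)$ makes $A$ an $A\cV$-module of rank one. With $n+1$ entries equal to $t^2$, the operator $\Omega((t^2,\dots,t^2),t\partial_t)$ is multiplication by $t^{2n+2}$. So $\rho$ is not a differential operator of any order.
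\end{example}

Following \cite{BR22,Bou22}, an \emph{infinitesimally equivariant bundle} on a smooth variety is a vector bundle with an action of the sheaf of vector fields that satisfies the Leibniz rule. The action is called its \emph{Lie map}.

\begin{theorem}\label{theorem:global}
Let $Y$ be a smooth irreducible variety of dimension $d\geq1$, not necessarily affine. The Lie map of an infinitesimally equivariant bundle of rank $r$ on $Y$ is a differential operator of order at most $N(d,r)$. This bound is attained on $Y$ for every $r\geq1$.
\end{theorem}
\begin{proof}
The order can be computed on affine open subsets, where Theorem \ref{theorem:main} applies. The modules of Section \ref{section:jets} are defined by the ideal sheaf of the diagonal and the canonical bundle, so they glue to bundles on $Y$.
\end{proof}

The same answer holds on complex manifolds. Indeed, the proof of \cite[Theorem 3.2]{Bou22} shows that a continuous holomorphic Lie map has order at most $n$ as soon as $\cL_m$ acts trivially on the fibres for all $m\geq n$. Our bounds for $\cL$-modules then apply unchanged, and the constructions of Section \ref{section:jets} make sense holomorphically. This settles the question of optimality raised in \cite{Bou22} for all $d$ and $r$.

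\end{document}
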